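\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The exact distortion of random embeddings]{The exact distortion of random embeddings with independent columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an isotropic random vector in $\R^m$ and let $A$ have $n\sim m$ independent columns distributed as $X/\sqrt m$. Suppose that the orthogonal projections of $X$ satisfy a qualitative thin-shell bound, which is the condition behind the Marchenko--Pastur law. We determine the extreme values of $\|At\|_2$ on a set $T$ up to $o(1)$. The infimum is the same as for a Gaussian matrix. The supremum is that of a Gaussian matrix in which one row is replaced by copies of the worst marginal of $X$. This holds for every delocalized $T$ with no tail assumption, and for every $T$ when the columns are symmetric, subgaussian and of almost equal length.

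The reason is a structure theorem: there is a convex set of directions, of almost full mean width, along which $X$ is asymptotically Gaussian and independent of every orthogonal marginal. It also yields a Gaussian equivalence theorem for empirical risk minimization that assumes neither convexity nor normality of the marginals.
\end{abstract}

\maketitle

\section{Introduction}

For a Gaussian embedding one knows much more than the order of magnitude of the distortion. Let $G$ denote a standard Gaussian vector, set $\ell_*(T)=\E\sup_{t\in T}|\inr{G,t}|$, and let $\Gamma:\R^n\to\R^m$ have independent $N(0,1/m)$ entries. Gordon \cite{Go} showed that for $T\subset S^{n-1}$,
\begin{equation}\label{eq:gordon}
1-\frac{\ell_*(T)}{\sqrt m}-o(1)\le \E\inf_{t\in T}\|\Gamma t\|_2\le \E\sup_{t\in T}\|\Gamma t\|_2\le 1+\frac{\ell_*(T)}{\sqrt m}.
\end{equation}
The constant $1$ in front of the width matters: it locates the phase transitions of randomized dimension reduction.

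Now let $X$ be \emph{isotropic} in $\R^m$, that is, centred with identity covariance. Let $X_1,\dots,X_n$ be independent copies of $X$ and put
\[
A=\frac1{\sqrt m}(X_1,\dots,X_n).
\]
The entries within a column may be highly dependent. Nevertheless, Bartl and Mendelson \cite[Theorem 1.5]{BM} proved the following. Suppose that $X$ is symmetric, that $\max_i|\|X_i\|_2^2/m-1|\le\delta_0\le1$ with probability $1-\gamma$, and that $\|\inr{X,u}\|_{L_p}\le Mp^{1/\alpha}\|u\|_2$ for $2\le p\le C\log n$, where $0<\alpha\le2$. If $T\subset S^{n-1}$ and $k_*=\ell_*^2(T)\ge\log n$, then with probability at least $1-\gamma-2e^{-ck_*}-1/n$,
\begin{equation}\label{eq:BM}
\sup_{t\in T}\big|\|At\|_2^2-1\big|\le 2\delta_0+c(M,\alpha)\Big(\sqrt{\frac{k_*}{m}}+\frac{k_*}{m}\Big)\log^{2/\alpha}\Big(\frac{en}{k_*}\Big).
\end{equation}
Plan and Vershynin \cite{PV} obtained a bound without the logarithm for subgaussian columns of fixed length; see \cite{DHUW} for heavier tails. These estimates involve unspecified constants. They also do not identify the origin of the Gaussian behaviour, which is raised as a puzzle in \cite{BM}.

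\begin{question}\label{qu}
What is the actual value of the distortion of $A$ on $T$? Which part of it is Gaussian, and why?
\end{question}

We answer this when $n\sim m$. Thus $m\to\infty$, $c_0m\le n\le C_0m$, and $X$ and $T$ may depend on $m$. The assumption on $X$ is a thin-shell bound for all its projections.

\begin{definition}
For an isotropic random vector $X$ in $\R^m$ set
\[
\delta(X)=\sup_P\frac1m\,\E\big|\|PX\|_2^2-\tr P\big|,
\]
where $P$ ranges over the orthogonal projections of $\R^m$.
\end{definition}

The condition $\delta(X)\to0$ implies the Marchenko--Pastur law for $AA^*$ (see \cite{BZ,PP,Ya}), and it is necessary if that law is to hold for all projections of $X$ \cite{Ya}. It says little about individual marginals, which may be heavy-tailed or discrete. As it turns out, the distortion detects only one marginal at a time.

\begin{definition}
For $b\in S^{m-1}\cup\{0\}$ let $P_b^\perp$ be the orthogonal projection onto $b^\perp$, and set
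\[
X^b=\inr{X,b}b+P_b^\perp G,
\]
with $G$ independent of $X$. Let $A^b$ be the matrix generated by $X^b$ in place of $X$.
\end{definition}

In a suitable basis, $A^b$ is the matrix $\Gamma$ with one row replaced by independent copies of $\inr{X,b}/\sqrt m$. Also, $A^0=\Gamma$.

\begin{theorem}\label{thm:main}
Let $\delta(X)\to0$, let $T\subset B_2^n$ be nonempty and fix $M\ge1$. Assume one of the following:
\begin{enumerate}
\item $\|t\|_\infty\le M/\sqrt m$ for every $t\in T$;
\item $X$ is symmetric, $\|\inr{X,u}\|_{L_p}\le M\sqrt p\|u\|_2$ for all $u\in\R^m$ and $p\ge2$, and $\max_{i\le n}|\|X_i\|_2^2/m-1|\to0$ in probability.
\end{enumerate}
Then, with errors that tend to $0$ in probability,
\begin{align*}
\inf_{t\in T}\|At\|_2&=\E\inf_{t\in T}\|\Gamma t\|_2+o(1),\\
\sup_{t\in T}\|At\|_2&=\sup_{b\in S^{m-1}}\E\sup_{t\in T}\|A^bt\|_2+o(1).
\end{align*}
\end{theorem}

Case (1) requires no moments beyond the second, and case (2) places no restriction on $T$. For $T\subset S^{n-1}$ the theorem identifies the left-hand side of \eqref{eq:BM} up to $o(1)$, and shows that the lower bound in \eqref{eq:gordon} holds for $A$ with the same constant. A general $T$ can be split into finitely many thin spherical shells. Note that the first assertion is an equality even for non-convex sets, on which Gordon's bound need not be attained.

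The closest earlier result is due to Oymak and Tropp \cite{OT}. They proved universality of the infimum, with a polynomial rate, for matrices with \emph{independent entries}, and observed that the supremum is not universal. For dependent entries, the exact edges of the spectrum were studied in \cite{CT}. Theorem \ref{thm:main} is a qualitative statement about the proportional regime, and it does not replace \eqref{eq:BM} when $k_*\ll m$.

Let us turn to the second part of Question \ref{qu}. For $\rho\ge1$ consider the seminorm
\[
\|v\|_{X,\rho}=\sup_{\|w\|_2\le\rho}\Big|\E\big(\inr{X,v}-\ii\inr{v,w}\big)e^{\ii\inr{X,w}}\Big|.
\]
It measures the failure of Gaussian integration by parts in the direction $v$, tested against all marginals at once. In particular, it vanishes when $X=G$.

\begin{theorem}\label{thm:structure}
There is an absolute constant $c$ such that for every isotropic $X$ in $\R^m$ and every $\rho\ge1$, with $\bar\delta=\delta(X)+1/m$,
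\[
\E\|G\|_{X,\rho}\le \frac{c\rho^2\sqrt m}{\sqrt{\log(2+1/\bar\delta)}}.
\]
Conversely, if $\E\|G\|_{X,2}=o(\sqrt m)$ then $\delta(X)\to0$.
\end{theorem}

We will see that if $v\perp w$ and $\|v\|_2+\|w\|_2\le\rho$, then
\[
\big|\E e^{\ii\inr{X,v+w}}-e^{-\|v\|_2^2/2}\,\E e^{\ii\inr{X,w}}\big|\le\|v\|_{X,\rho}.
\]
So when $\delta(X)\to0$ there is a \emph{convex} symmetric set $U\subset B_2^m$, with $\ell_*(U)=(1-o(1))\sqrt m$, such that for $v\in U$ the marginal $\inr{X,v}$ is asymptotically Gaussian and independent of \emph{every} orthogonal marginal. The classical results on typical projections \cite{Su,DF,HL} concern most directions, or most pairs of them. That does not suffice here, because an optimization problem selects its directions after seeing the matrix.

The structure theorem applies to non-linear problems as well. Let $Y\in[-1,1]$ be a label that depends on $X$ in an arbitrary way, and let $(X_i,Y_i)_{i\le n}$ be independent copies of $(X,Y)$. Given $1$-Lipschitz functions $\ell_i:\R^2\to\R$ and a bounded function $r$ on $B_2^m$, set
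\[
\mathcal R(u)=\frac1n\sum_{i=1}^n\ell_i(\inr{X_i,u},Y_i)+r(u).
\]
Define $\mathcal R^b$ in the same way using $(X^b,Y)$, where $G$ is independent of $(X,Y)$.

\begin{theorem}\label{thm:risk}
If $\delta(X)\to0$, there are a set $\D\subset S^{m-1}$ with $\log|\D|=o(m)$ and convex sets $(W_b)_{b\in\D}$ covering $B_2^m$, all depending only on the law of $(X,Y)$, for which the following holds. For all $\ell_i$ and $r$ as above and every nonempty $\Theta\subset B_2^m$,
\[
\inf_{u\in\Theta}\mathcal R(u)=\min_{b\in\D}\ \E\inf_{u\in\Theta\cap W_b}\mathcal R^b(u)+o(1),
\]
with an error that tends to $0$ in $L_1$. Here $\inf\emptyset=+\infty$.
\end{theorem}

The universality theorems of Hu and Lu \cite{HuLu} and of Montanari and Saeed \cite{MS} rely on a central limit theorem for the relevant marginals, which is assumed or verified for a particular model. When it fails, a Gaussian model that retains a low-dimensional non-Gaussian part can still be correct; this was shown in \cite{Wen} for random features in the quadratic regime. Theorem \ref{thm:risk} gives a reduction of that kind for every distribution with $\delta(X)\to0$.

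\subsection{Examples}
Every isotropic log-concave vector satisfies $\delta(X)\to0$, by Klartag's thin-shell theorem \cite{Kl} applied to its projections. The same is true of the tensor product of two independent standard Gaussian vectors in $\R^{\sqrt m}$, as a variance computation shows. If $X$ is symmetric and isotropic, and convex $1$-Lipschitz functions of $X$ have dimension-free subgaussian concentration, then $\delta(X)\lesssim m^{-1/2}$ and case (2) applies.

The exceptional row cannot be dropped. Let $X$ be uniform on $\{-1,1\}^m$, let $T=n^{-1/2}\{-1,1\}^n$ and let $n=20m$. Choosing $t$ parallel to the first row of $A$ gives $\sup_T\|At\|_2^2\ge21-o(1)$. For $\Gamma$, \eqref{eq:gordon} gives at most $(1+\sqrt{40/\pi})^2+o(1)$, and $(1+\sqrt{40/\pi})^2<20.9$.

Some assumption such as (1) or (2) is also needed. Let $X$ be uniform on $\{\pm\sqrt m\,e_j\}_{j\le m}$ with probability $m^{-1/4}$ and standard Gaussian otherwise. Then $\delta(X)\to0$. Yet for $n=\lfloor m/2\rfloor$, two columns of $A$ are parallel with high probability, and the infimum over $S^{n-1}$ is $0$.

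\subsection{Highlights of the argument}
The seminorm $\|\cdot\|_{X,\rho}$ is a supremum of inner products with the vectors
\[
R(w)=\E(X-\ii w)e^{\ii\inr{X,w}}.
\]
The key observation is that when $\delta(X)$ is small, $R(w)$ can be recovered from $w$ plus a Gaussian noise that is much \emph{longer} than $w$. Such a noisy observation carries little information, so the range of $R$ has entropy $o(m)$. The change of measure used for this last step goes back to Talagrand's proof of the dual Sudakov inequality \cite[Section 3.3]{LT}; Lata{\l}a \cite{La} used it in a related way for Gaussian chaoses.

By duality, the unit ball splits into $e^{o(m)}$ cells, and on each cell $X$ is indistinguishable from some $X^b$. A Lindeberg replacement in the style of \cite{MS} treats one cell, and concentration allows a union bound over the cells. This gives Theorem \ref{thm:risk} and the upper bound on the supremum.

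The infimum is a min-max problem. Restricting the inner maximum to Gaussian directions bounds it from below. For the reverse inequality we need a near-minimizer $t$ for which $At$ avoids all non-Gaussian directions, and we find one by sampling from a Gibbs measure.

\subsection{Notation}
The letters $c,C$ denote constants that may depend on $c_0$ and $C_0$; $a\lesssim b$ means $a\le Cb$. All objects may depend on $m$ unless they are declared fixed, and so the $o(1)$ terms are uniform in them. We write $h_V(y)=\sup_{v\in V}\inr{v,y}$. We use without further reference the Gaussian Poincar\'e inequality, Sudakov's inequality, symmetrization, the contraction principle and the bounded differences inequality; see \cite{BLM,LT}.

\section{Gaussian directions}\label{sec:structure}

We include the label $Y$ from the start; for Theorems \ref{thm:main} and \ref{thm:structure} take $Y=0$. Put $\delta=\delta(X)$ and
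\[
\varphi_\omega(w)=\E e^{\ii\inr{X,w}+\ii\omega Y},\qquad
R_\omega(w)=\E(X-\ii w)e^{\ii\inr{X,w}+\ii\omega Y}\in\mathbb C^m,
\]
\[
\|v\|_\rho=\sup\big\{|\inr{R_\omega(w),v}|:\|w\|_2\le\rho,\ |\omega|\le\rho\big\}.
\]
By isotropy and Bessel's inequality, every complex random variable $\zeta$ satisfies
\begin{equation}\label{eq:bessel}
\|\E X\zeta\|_2\le\|\zeta\|_{L_2}.
\end{equation}
Hence $\|R_\omega(w)\|_2\le1+\|w\|_2$, and $\varphi_\omega$ is $1$-Lipschitz.

Next, suppose that $\|v\|_2+\|w\|_2\le\rho$ and $|\omega|\le\rho$. Then
\[
\frac{d}{ds}\Big(e^{s^2\|v\|_2^2/2}\varphi_\omega(w+sv)\Big)=e^{s^2\|v\|_2^2/2}\Big(\ii\inr{R_\omega(w+sv),v}-\inr{v,w}\varphi_\omega(w+sv)\Big),
\]
and integration over $[0,1]$ yields
\begin{equation}\label{eq:factor}
\big|\varphi_\omega(w+v)-e^{-\|v\|_2^2/2}\varphi_\omega(w)\big|\le\|v\|_\rho+|\inr{v,w}|.
\end{equation}

\subsection{The entropy estimate}

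\begin{proposition}\label{prop:entropy}
Let $\rho,\sigma\ge1$, $\omega\in\R$ and $\eta=14\rho\sigma^2e^{\sigma^2/2}\sqrt{\bar\delta}$. The set $\{R_\omega(w):\|w\|_2\le\rho\}$ has a $2\eta$-net of cardinality at most $2\exp(m\rho^2/\sigma^2)$.
\end{proposition}

\begin{proof}
Write $R=R_\omega$, $\varphi=\varphi_\omega$ and $\zeta_w=e^{\ii\inr{X,w}+\ii\omega Y}$. Let $\gamma=\sigma G/\sqrt m$ be independent of $(X,Y)$, and let $\|w\|_2\le\rho$.

{\it Step 1.} We bound the variance of $R(w+\gamma)$. The derivative of $R$ at any point $y$ is
\[
DR(y)=\ii H(y)-\ii\,y\otimes\nabla\varphi(y),\qquad H(y)=\E(X\otimes X-I)\zeta_y .
\]
The real and imaginary parts of $H(y)$ are symmetric matrices of the form $H'=\E(X\otimes X-I)\zeta$ with $\zeta$ real and $|\zeta|\le1$. Such a matrix has operator norm at most $2$. It also satisfies $|\tr PH'|\le\delta m$ for every orthogonal projection $P$, so its nuclear norm is at most $2\delta m$. Thus $\|H'\|_{HS}^2\le4\delta m$. Since $\|\nabla\varphi\|_2\le1$,
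\[
\|DR(y)\|_{HS}^2\le16\delta m+2\|y\|_2^2 .
\]
The Gaussian Poincar\'e inequality now gives
\[
\E\|R(w+\gamma)-\E R(w+\gamma)\|_2^2\le\frac{\sigma^2}{m}\big(16\delta m+2\rho^2+2\sigma^2\big)\le16\rho^2\sigma^4\bar\delta .
\]

{\it Step 2.} We compute the mean. Set $\chi=\exp(-\sigma^2\|X\|_2^2/2m)$. Then $\E_\gamma e^{\ii\inr{X,\gamma}}=\chi$ and $\E_\gamma\gamma e^{\ii\inr{X,\gamma}}=\ii\sigma^2X\chi/m$, so that
\[
\E R(w+\gamma)=\E(X-\ii w)\zeta_w\chi+\frac{\sigma^2}{m}\E X\zeta_w\chi .
\]
Moreover, $\E|\chi-e^{-\sigma^2/2}|^2\le\E|\chi-e^{-\sigma^2/2}|\le\sigma^2\delta$. By \eqref{eq:bessel},
\[
\|\E R(w+\gamma)-e^{-\sigma^2/2}R(w)\|_2\le(1+\rho)\sigma\sqrt\delta+\frac{\sigma^2}{m}\le3\rho\sigma^2\sqrt{\bar\delta}.
\]

{\it Step 3.} Let $S_w=\{y:\|e^{\sigma^2/2}R(y)-R(w)\|_2\le\eta\}$. By the first two steps and Chebyshev's inequality, $\P(w+\gamma\in S_w)\ge3/4$. The density of $w+\gamma$ with respect to the law of $\gamma$ has second moment $\exp(m\|w\|_2^2/\sigma^2)$. Hence, by the Cauchy--Schwarz inequality,
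\[
\P(\gamma\in S_w)\ge\tfrac9{16}\exp(-m\rho^2/\sigma^2).
\]
If $\|R(w)-R(w')\|_2>2\eta$, then $S_w$ and $S_{w'}$ are disjoint. A maximal family of values with this separation is therefore the required net.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We prove the upper bound for $\|\cdot\|_\rho$. Take $\sigma^2=\max\{1,\frac12\log(1/\bar\delta)\}$. Then $\eta\lesssim\rho/\sigma$ and $\sigma^2\le\max\{1,\log m\}$.

By \eqref{eq:bessel}, $R_\omega(w)$ is $(1+\rho)$-Lipschitz in $\omega$. Apply Proposition \ref{prop:entropy} on a grid of mesh $1/m$ in $[-\rho,\rho]$. It follows that the set of all $R_\omega(w)$ with $\|w\|_2,|\omega|\le\rho$ has a net of radius $C\rho/\sigma$ and of cardinality at most $\exp(Cm\rho^2/\sigma^2)$. Its points have norm at most $2\rho$, and so
\begin{equation}\label{eq:width}
\E\|G\|_\rho\lesssim\frac{\rho\sqrt m}{\sigma}+\rho\sqrt{\frac{m\rho^2}{\sigma^2}}\lesssim\frac{\rho^2\sqrt m}{\sqrt{\log(2+1/\bar\delta)}}.
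\end{equation}

For the converse, let $P$ be an orthogonal projection and let $v=sPG/\sqrt m$, where $s^2\in\{1,2\}$. By Jensen's inequality $\E\|v\|_{X,2}=o(1)$, and $\|v\|_2\le2$ with probability $1-o(1)$. Averaging \eqref{eq:factor} with $w=0$ over $G$, we obtain
\[
\E\exp(-s^2\|PX\|_2^2/2m)=\exp(-s^2\tr P/2m)+o(1).
\]
The two values of $s$ show that the variance of $\exp(-\|PX\|_2^2/2m)$ tends to $0$. Hence $(\|PX\|_2^2-\tr P)/m\to0$ in probability. This variable is centred and at least $-1$, so it tends to $0$ in $L_1$.
\end{proof}

\subsection{Splitting the ball}
From here on we assume that $\delta(X)\to0$. Denote by $\varphi^b_\omega$ the function $\varphi_\omega$ associated with $(X^b,Y)$. The vector $X^b$ is isotropic. It differs from $G$ by $\inr{X-G,b}b$, and therefore $\delta(X^b)\lesssim m^{-1/2}$.

\begin{proposition}\label{prop:cells}
There are $\kappa\to0$, $\Lambda\to\infty$, a convex symmetric compact set $U\subset B_2^m$, and symmetric sets $\D_b\subset S^{m-1}$, $b\in S^{m-1}\cup\{0\}$, with $\sup_b\log|\D_b|=o(m)$, for which the following holds. Set
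\[
W_b=\big\{sb+v+e:\ |s|\le2,\ v\in U,\ |\inr{v,b}|\le\kappa,\ \|e\|_2\le2\kappa\big\}.
\]
\begin{enumerate}
\item For every fixed $a>0$, $\varphi_\omega(u)-\varphi^b_\omega(u)\to0$ uniformly in $b$, $u\in aW_b$ and $|\omega|\le a$.
\item $B_2^m\subset\bigcup_{b\in\D_0}W_b$.
\item If $\|y\|_2\le\Lambda$ then $h_{U\cap b^\perp}(y)\ge\min_{d\in\D_b}\|P_d^\perp y\|_2-\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:width} we may let $\rho\to\infty$ so slowly that $\rho\,\E\|G\|_\rho=o(\sqrt m)$. Let $K$ be the convex symmetric compact set with $h_K=\rho\|\cdot\|_\rho$. Then $\ell_*(K)\le\tau\sqrt m$ for some $\tau\to0$ with $\tau\ge m^{-1/2}$. Define
\[
U=\{v\in B_2^m:h_K(v)\le1\},\quad\Lambda=\tau^{-1/4},\quad J=\lfloor\log_2\Lambda\rfloor,\quad\kappa=(J^{-1/2}+\tau^{1/4})^{1/2}.
\]
Since $G/\max\{\|G\|_2,h_K(G)\}\in U$, we have $\ell_*(U)=(1-o(1))\sqrt m$, as claimed in the introduction.

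The Euclidean radius of $K$ is at most $2\ell_*(K)$. Thus the set $(\Lambda K+\R b)\cap\Lambda B_2^m$ has mean width at most $4\Lambda\tau\sqrt m$. By Sudakov's inequality it has a $\tau^{1/4}$-net $\mathcal N_b$ with $\log|\mathcal N_b|\lesssim\tau m$. Let $\D_b$ consist of the vectors $\pm q/\|q\|_2$, $q\in\mathcal N_b\setminus\{0\}$, together with $\pm e_1,\dots,\pm e_m$.

(1) Write $u=sb+v+e\in aW_b$. Then $\|v\|_\rho\le a/\rho$, while $\inr{v,b}$ and $\|e\|_2$ are $o(1)$. By \eqref{eq:factor} and the Lipschitz property of $\varphi_\omega$,
\[
\varphi_\omega(u)=e^{-\|v\|_2^2/2}\varphi_\omega(sb)+o(1).
\]
The same expansion holds for $\varphi_\omega^b(u)=\exp(-\|P_b^\perp u\|_2^2/2)\,\varphi_\omega(\inr{u,b}b)$.

(2) Let $u\in B_2^m$. For $0\le j\le J$, let $p_j$ be the point of $2^jK$ nearest to $u$, and put $v_j=u-p_j$. Then
\[
a_j:=\inr{v_j,p_j}=2^jh_K(v_j)\ge0.
\]
It follows that $\|p_j\|_2$, $\|v_j\|_2$ and $a_j$ are at most $1$, and that $v_j\in U$. Since $(1+a_j)p_j\in2^{j+1}K$, for $j<J$ we have
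\[
\|v_{j+1}\|_2^2\le\|v_j-a_jp_j\|_2^2\le\|v_j\|_2^2-a_j^2.
\]
Hence $a_j\le J^{-1/2}$ for some $j<J$. Choose $q\in\mathcal N_0$ within distance $\tau^{1/4}$ of $p_j$, and note that $|\inr{v_j,q}|\le\kappa^2$. If $\|q\|_2>\kappa$, then $u\in W_b$ for $b=q/\|q\|_2$. Otherwise $\|p_j\|_2\le2\kappa$, and $u\in W_b$ for a coordinate vector $b$ with $|\inr{v_j,b}|\le m^{-1/2}\le\kappa$.

(3) Let $q$ be the point of $\Lambda K+\R b$ nearest to $y$, so that $\|q\|_2\le\|y\|_2\le\Lambda$. If $q\ne y$, the unit vector $v=(y-q)/\|y-q\|_2$ is orthogonal to $b$ and satisfies $\Lambda h_K(v)=\inr{v,q}\in[0,\Lambda]$. Thus $v\in U\cap b^\perp$ and $\inr{v,y}\ge\|y-q\|_2$. In either case,
\[
h_{U\cap b^\perp}(y)\ge\|y-q\|_2\ge\operatorname{dist}(y,\mathcal N_b)-\kappa\ge\min_{d\in\D_b}\|P_d^\perp y\|_2-\kappa.\qedhere
\]
\end{proof}

\section{An invariance principle}\label{sec:invariance}

This section turns Part (1) of Proposition \ref{prop:cells} into a comparison of optimization problems. Fix $M\ge1$. A \emph{test} consists of a nonempty finite set $\mathcal P$, a nonempty set $V\subset2B_2^m$, a bounded function $r$ on $\mathcal P\times V$, $M$-Lipschitz functions $\ell_{i,p}:\R^2\to\R$ that vanish at the origin, and $\theta\in[-\infty,\infty]\setminus\{0\}$. Its value is
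\[
F=\frac1{\theta m}\log\sum_{p\in\mathcal P}\exp\Big(\theta\sup_{u\in V}H(p,u)\Big),\qquad
H(p,u)=r(p,u)+\sum_{i=1}^n\ell_{i,p}(\inr{X_i,u},Y_i).
\]
For $\theta=\pm\infty$ this means the maximum or the minimum over $p$ of $m^{-1}\sup_uH(p,u)$. Let $F^b$ be the value of the test on independent copies of $(X^b,Y)$.

\begin{theorem}\label{thm:invariance}
Let $\delta(X)\to0$.
\begin{enumerate}
\item If $\theta$ is fixed, $\log|\mathcal P|\le Mm$ and $V\subset W_b$, then $\E F=\E F^b+o(1)$.
\item For every $\eps>0$ there is $\eta=\eta(M,\eps)>0$ such that, for large $m$, every family of at most $e^{\eta m}$ tests satisfies $\E\max_F|F-\E F|\le\eps$.
\end{enumerate}
Part (2) remains true if each test comes with a set $I$ of indices, its sum runs over $i\notin I$, its function $r$ depends on $(X_i)_{i\in I}$, and $\E F$ is replaced by the conditional expectation given $(X_i)_{i\in I}$.
\end{theorem}

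\subsection{Truncation}
Let
\[
Q_k=\max_{a\in\{-1,0,1\}^n,\ \|a\|_1\le k}\Big\|\sum_{i=1}^na_iX_i\Big\|_2,\qquad
D_L=\sup_{\|u\|_2\le2}\sum_{i=1}^n\big(|\inr{X_i,u}|-L\big)_+ .
\]
Equivalently, $Q_k$ is the supremum over $u\in B_2^m$ of the sum of the $k$ largest numbers $|\inr{X_i,u}|$.

\begin{lemma}\label{lem:trunc}
We have $\E Q_n^2\lesssim m^2$, and $\E D_L\lesssim m(L^{-1/5}+\sqrt{\delta(X)})$ for $1\le L\le m$.
\end{lemma}

\begin{proof}
Put $q^2=\E Q_k^2$ and let $I$ be a uniformly random subset of $\{1,\dots,n\}$. By decoupling,
\[
Q_k^2\le km+\sum_{i=1}^n\big|\|X_i\|_2^2-m\big|+4\E_I\max_a\sum_{i\in I}a_i\Big\langle X_i,\sum_{j\notin I}a_jX_j\Big\rangle .
\]
Condition on $I$ and on $(X_j)_{j\notin I}$. Let $Z$ be the set of the vectors $\sum_{j\notin I}a_jX_j$, and let $R=\max_{z\in Z}\|z\|_2\le Q_k$. For $s>0$, the maximum above is at most
\[
ks+\max_{z\in Z}\sum_{i\in I}(|\inr{X_i,z}|-s)_+ .
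\]
Each summand has mean at most $R^2/s$. By symmetrization and contraction, the conditional expectation is at most
\[
ks+\frac{nR^2}{s}+2\E\max_{z\in Z}\inr{z,S},\qquad S=\sum_{i\in I}\eps_iX_i,
\]
where the $\eps_i$ are independent random signs. Now $\max_Z\inr{z,S}\le\sqrt k(\sum_{j\notin I}\inr{X_j,S}^2)^{1/2}$, and by isotropy and independence the unconditional mean of the latter is at most $n\sqrt{km}$. Optimizing over $s$,
\[
q^2\le km+\delta nm+8q\sqrt{nk}+8n\sqrt{km}.
\]
Therefore $q\lesssim m((k/m)^{1/4}+\sqrt\delta)$ whenever $k\lesssim m$, which includes the first claim.

For $\|u\|_2\le2$, at most $2Q_n/L$ indices satisfy $|\inr{X_i,u}|>L$. Distinguishing whether $2Q_n/L\le k$ or not, we get $D_L\le2Q_k+4Q_n^2/(Lk)$. It remains to take $k=\lceil L^{-4/5}m\rceil$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:invariance}}
Let $F_L$ be the value obtained when each $\inr{X_i,u}$ is truncated to $[-L,L]$. Then
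\begin{equation}\label{eq:FL}
|F-F_L|\le MD_L/m ,
\end{equation}
and the bound is the same for all tests. The truncated summands are $M$-Lipschitz and bounded by $M(L+1)$.

Changing one pair $(X_i,Y_i)$ changes $F_L$ by at most $2M(L+1)/m$. By the bounded differences inequality, a family of $N$ tests satisfies
\[
\E\max|F-\E F|\le\frac{2M\,\E D_L}{m}+CM(L+1)\sqrt{\frac{\log(2N)}{m}}.
\]
Choose $L$ using Lemma \ref{lem:trunc}, and then choose $\eta$. This proves (2). The conditional version has the same proof, because omitting indices can only decrease $D_L$. We turn to (1).

{\it Step 1.} We make three reductions. Each changes $\E F$ and $\E F^b$ by an arbitrarily small amount, uniformly for large $m$. First, by \eqref{eq:FL} and Lemma \ref{lem:trunc}, which applies to $X^b$ as well, we may truncate at a fixed level $L$.

Second, split $V$ into at most $(C/\eps)^m$ parts of diameter at most $\eps$. Keep one point from each part, and replace $r$ by its supremum over that part. This changes $F$ by at most $M\eps Q_n/m$.

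Third, replace $\max_uH$ by $\beta^{-1}\log\sum_ue^{\beta H}$ for a large fixed $\beta$, and replace an infinite $\theta$ by a large finite number of the same sign. The errors are at most $\log|V|/(\beta m)$ and $\log|\mathcal P|/(|\theta|m)$, respectively.

It is now enough to prove that, for fixed $\beta>0$ and $\alpha\neq0$, the expectation of
\[
\Phi=\log\sum_{p\in\mathcal P}\Big(\sum_{u\in V}e^{\beta H(p,u)}\Big)^\alpha
\]
changes by $o(1)$ when a single pair $(X_i,Y_i)$ is replaced by $(X_i^b,Y_i)$, uniformly in the values of the other pairs. Summing over $i$ then completes the proof.

{\it Step 2.} Freeze the other pairs, and let $g(p,u)$ be the $i$-th summand of $H$. Up to an additive term that does not involve the $i$-th pair,
\[
\Phi=\log\sum_p\pi(p)\Big(\sum_u\pi(u|p)e^{\beta g(p,u)}\Big)^\alpha,
\]
where $\pi(\cdot)$ and $\pi(\cdot|p)$ are probability measures determined by the frozen pairs. The numbers $e^{\beta g}$ lie in a fixed compact subinterval of $(0,\infty)$. Approximate $x^\alpha$ and $\log x$ uniformly by polynomials on suitable compact intervals, and expand. Up to an arbitrarily small uniform error, $\Phi$ becomes a fixed finite linear combination of averages of products
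\begin{equation}\label{eq:product}
\prod_{j=1}^ke^{\beta g(p_j,u_j)}.
\end{equation}
The averages are taken over $(p_j,u_j)_{j\le k}$, with weights that do not depend on the $i$-th pair.

For given $(p_j,u_j)_{j\le k}$, the product \eqref{eq:product} is a function of $(\inr{X_i,u_1},\dots,\inr{X_i,u_k},Y_i)$, with a fixed bound on its supremum and on its Lipschitz constant. This random vector and its counterpart for $X^b$ have bounded second moments. Since $W_b$ is convex and symmetric, $\sum_j\lambda_ju_j\in\|\lambda\|_1W_b$. By Proposition \ref{prop:cells}(1), the two characteristic functions therefore differ by $o(1)$ on compact sets.

By tightness and the uniqueness theorem for characteristic functions, the two laws have the same subsequential limits, for any choice of $u_1,\dots,u_k\in V$. Their bounded-Lipschitz distance thus tends to $0$ uniformly. Hence the expectations of \eqref{eq:product} differ by $o(1)$, as required. \qed

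\begin{proof}[Proof of Theorem \ref{thm:risk}]
Take $\D=\D_0$. By Proposition \ref{prop:cells}(2), $\inf_\Theta\mathcal R=\min_{b\in\D}\inf_{\Theta\cap W_b}\mathcal R$. For each nonempty cell, $-\inf_{\Theta\cap W_b}\mathcal R$ is the value of a test with $|\mathcal P|=1$. By Theorem \ref{thm:invariance}(2), all these values may be replaced by their expectations simultaneously. Now apply Theorem \ref{thm:invariance}(1) to each of them.
\end{proof}

\section{The distortion}\label{sec:distortion}

Here $Y=0$. Observe that
\[
m\inr{u,z+At}=m\inr{u,z}+\sum_{i=1}^n\sqrt m\,t_i\inr{X_i,u}.
\]
So if $T\subset(M/\sqrt m)B_\infty^n$ is finite, Theorem \ref{thm:invariance} applies to maxima, minima and their soft versions of $h_V(z+At)$ over $t\in T$. The shift $z$ will account for the large coordinates of a general vector.

\subsection{Delocalized sets}
Given $b_0\in S^{m-1}$, set
\[
\D^*=\{b_0\}\cup\D_{b_0}\cup\D_0\cup\bigcup_{b\in\D_0}\D_b ,
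\]
and note that $\log|\D^*|=o(m)$.

\begin{proposition}\label{prop:flat}
For all $M,\eps>0$ there is $\eta>0$ such that the following holds for large $m$. Let $T\subset(M/\sqrt m)B_\infty^n$ be nonempty, let $\|z\|_2\le2$, and assume that $\max_{d\in\D^*}|\inr{z,d}|\le\eta\|z\|_2$. Then
\begin{equation}\label{eq:inf}
\Big|\E\inf_{t\in T}\|z+At\|_2-\E\inf_{t\in T}\|z+\Gamma t\|_2\Big|\le\eps
\end{equation}
and
\begin{equation}\label{eq:sup}
\E\sup_{t\in T}\|z+A^{b_0}t\|_2-\eps\le\E\sup_{t\in T}\|z+At\|_2\le\max_{b\in\D_0}\E\sup_{t\in T}\|z+A^bt\|_2+\eps .
\end{equation}
\end{proposition}

Case (1) of Theorem \ref{thm:main} follows from this with $z=0$, together with Theorem \ref{thm:invariance}(2), by choosing $b_0$ so that it almost attains the supremum over $b$.

For the proof it suffices to consider sequences along which $\eta\to0$, and to obtain errors $o(1)$. Replacing $T$ by an $(\eps'/\sqrt m)$-net in $\ell_\infty^n$ changes the extreme values of $\|z+At\|_2$ by at most $\eps'Q_n/m$, and the same goes for $A^b$ and $\Gamma$. We may therefore assume that $T$ is finite and $\log|T|\le M'm$, with $M'$ fixed. Write
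\[
y_t=z+At,\qquad\tilde y_t=z+\Gamma t .
\]
By Lemma \ref{lem:trunc}, $\max_t\|y_t\|_2$ is bounded in $L_2$, and likewise for $A^b$ and $\Gamma$. In particular, these maxima are at most $\Lambda$ with probability $1-o(1)$.

\begin{proof}[Proof of \eqref{eq:sup}]
By Proposition \ref{prop:cells}(2), $\|y\|_2=\max_{b\in\D_0}h_{W_b\cap B_2^m}(y)$. Both parts of Theorem \ref{thm:invariance} then give
\[
\E\max_t\|y_t\|_2=\max_{b\in\D_0}\E\max_th_{W_b\cap B_2^m}(z+A^bt)+o(1),
\]
which implies the upper bound.

For the lower bound let $b=b_0$ and
\[
V=\{sb+\sqrt{1-s^2}\,v:\ |s|\le1,\ v\in U\cap b^\perp\}\subset W_b\cap B_2^m .
\]
Then $h_V(y)^2=\inr{y,b}^2+h_{U\cap b^\perp}(P_b^\perp y)^2$, and by Theorem \ref{thm:invariance}(1),
\[
\E\max_t\|y_t\|_2\ge\E\max_th_V(z+A^bt)-o(1).
\]
Let $t^*$ be the first maximizer of $\|z+A^bt\|_2$ in a fixed ordering of $T$, and put $y^*=z+A^bt^*$.

An orthogonal map of $\R^m$ that fixes $E=\operatorname{span}(b,z)$ pointwise preserves the law of $A^b$ and does not change $t^*$. Hence the component of $y^*$ in $E^\perp$ is rotation invariant in $E^\perp$. As $\log|\D_b|=o(m)$, its inner products with the vectors of $\D_b$ are uniformly $o(1)$ in probability. The remaining component of $P_b^\perp y^*$ is a multiple of $P_b^\perp z$, and it has the same property by the assumption on $z$.

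Proposition \ref{prop:cells}(3) now shows that $h_V(y^*)\ge\|y^*\|_2-o(1)$ in probability. By boundedness in $L_2$, this also holds in expectation.
\end{proof}

\begin{proof}[Proof of \eqref{eq:inf}]
Fix $\beta\ge1$. For a function $g$ on $T$ put
\[
f[g]=-\frac1{\beta m}\log\sum_{t\in T}e^{-\beta mg(t)},\qquad\text{so that}\quad\min g-\frac{M'}{\beta}\le f[g]\le\min g .
\]
Set $f_A(V)=f[h_V(y_t)]$, define $f_{A^b}(V)$ and $f_\Gamma(V)$ in the same way, and let $f_*=\E f[\|\tilde y_t\|_2]$.

{\it Step 1.} We claim that, uniformly in $b\in\D_0\cup\{0\}$,
\begin{equation}\label{eq:gauss}
\E f_\Gamma(U\cap b^\perp)=f_*+o(1).
\end{equation}
The upper bound is clear, since $U\subset B_2^m$. For $d\in\D_b$ let $g_d(t)=\|P_d^\perp\tilde y_t\|_2$, and let $\pi$ be the probability measure on $T$ proportional to $e^{-\beta mg_d}$. By Jensen's inequality,
\[
f[\|\tilde y_t\|_2]\le f[g_d]+|\inr{z,d}|+\sum_t\pi(t)|\inr{\Gamma t,d}|.
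\]
The measure $\pi$ is independent of $\Gamma^*d$, so the last term has mean at most $\max_t\|t\|_2/\sqrt m=o(1)$. Thus $\E f[g_d]\ge f_*-o(1)$. Moreover,
\[
f\Big[\min_{d\in\D_b}g_d\Big]\ge\min_{d\in\D_b}f[g_d]-\frac{\log|\D_b|}{\beta m}.
\]
By Theorem \ref{thm:invariance}(2), applied to Gaussian columns, the right-hand side has mean at least $f_*-o(1)$. Proposition \ref{prop:cells}(3) now yields \eqref{eq:gauss}.

{\it Step 2.} Since $U\subset W_0$, Theorem \ref{thm:invariance}(1) and \eqref{eq:gauss} give
\begin{equation}\label{eq:base}
\E f_A(U)=f_*+o(1).
\end{equation}
As $\min_t\|y_t\|_2\ge f_A(U)$, it follows that
\[
\E\min_t\|y_t\|_2\ge\E\min_t\|\tilde y_t\|_2-M'/\beta-o(1).
\]
Letting $\beta\to\infty$ after $m\to\infty$ proves one half of \eqref{eq:inf}.

{\it Step 3.} For the other half, we show that a small tilt in a non-Gaussian direction has no effect to first order. Fix $\lambda\in(0,1)$, and for $d\in\D_0$ let
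\[
V_d=(U\cap d^\perp)-\lambda d\subset W_d\cap2B_2^m .
\]
Realize $A^d$ as $P_d^\perp\Gamma+d\otimes\xi/\sqrt m$, where the $\xi_i=\inr{X_i,d}$ are independent of $\Gamma$. Then
\[
f_{A^d}(V_d)=f_\Gamma(U\cap d^\perp)-\lambda\inr{z,d}-\frac1{\beta m}\log\sum_t\pi(t)\exp\Big(\beta\lambda\sum_i\sqrt m\,t_i\xi_i\Big),
\]
for a probability measure $\pi$ that depends only on $\Gamma$.

Put $s=\beta\lambda M$ and $L=s^{-1/3}$. Write $\xi_i=\xi_i'+\xi_i''$, where $\xi_i'$ is the centred version of $\xi_i1_{\{|\xi_i|\le L\}}$; then $\E|\xi_i''|\le2/L$. Bound the contribution of $\xi''$ by $s\sum_i|\xi_i''|$, and use Jensen's and Hoeffding's inequalities for $\xi'$. The expectation of the logarithm is then at most
\[
2sn/L+s^2L^2n/2\le3ns^{4/3}.
\]
Given $\eps>0$, we may therefore fix $\lambda$ so small that $3C_0s^{4/3}/\beta\le\lambda\eps/2$. By Theorem \ref{thm:invariance}(1) and \eqref{eq:gauss},
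\[
\E f_A(V_d)\ge f_*-\lambda\eps/2-o(1)\qquad\text{for every }d\in\D_0.
\]
Together with \eqref{eq:base} and Theorem \ref{thm:invariance}(2), this shows that with probability $1-o(1)$,
\begin{equation}\label{eq:event}
f_A(U)\le f_*+\frac{\lambda\eps}8\qquad\text{and}\qquad\min_{d\in\D_0}f_A(V_d)\ge f_*-\frac{5\lambda\eps}8 .
\end{equation}

{\it Step 4.} Assume that \eqref{eq:event} holds and that $\max_t\|y_t\|_2\le\Lambda$. Let $\mu$ be the probability measure on $T$ proportional to $\exp(-\beta mh_U(y_t))$. Since $h_{V_d}(y)\le h_U(y)-\lambda\inr{d,y}$,
\[
\mu\{t:\inr{d,y_t}\ge\eps\}\le\exp\big(-\beta m(\lambda\eps+f_A(V_d)-f_A(U))\big)\le e^{-\beta m\lambda\eps/4}.
\]
The set $\D_0$ is symmetric and has $e^{o(m)}$ elements. Hence, for large $m$, the points $t$ with $\max_{d\in\D_0}|\inr{d,y_t}|<\eps$ have $\mu$-measure at least $1/2$. One of them has mass at least $1/(2|T|)$, which means that
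\[
h_U(y_t)\le f_A(U)+\frac{\log(2|T|)}{\beta m}.
\]
For this $t$, Proposition \ref{prop:cells}(3) with $b=0$ gives $\|y_t\|_2\le h_U(y_t)+\eps+\kappa$. Therefore, with probability $1-o(1)$,
\[
\min_t\|y_t\|_2\le\E\min_t\|\tilde y_t\|_2+2\eps+M'/\beta+o(1).
\]
The left-hand side is bounded in $L_2$, so the bound passes to its expectation. Since $\eps$ and $\beta$ are arbitrary, the proof is complete.
\end{proof}

\subsection{Arbitrary sets}
We now prove Theorem \ref{thm:main} in case (2). Choose $b_0$ so that it attains $\sup_b\E\sup_T\|A^bt\|_2$ up to $o(1)$, and fix a small $\eps>0$.

{\it Step 1. Sparse vectors.} Let $B$ be any of the matrices $A$, $\Gamma$ or $A^b$. Its columns satisfy the assumptions of case (2), with a constant that depends only on $M$. The usual net argument gives $\E\|B\|^2\le C(M)$.

There is a function $g$, with $g(\nu)\to0$ as $\nu\to0$, for which the following holds. If $\nu>0$ is small and fixed, and $\D$ is a deterministic set of $e^{o(m)}$ unit vectors, then with probability $1-o(1)$ every $\nu m$-sparse $s\in\R^n$ satisfies
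\begin{equation}\label{eq:sparse}
\big|\|Bs\|_2-\|s\|_2\big|\le g(\nu)\|s\|_2,\qquad\max_{d\in\D}|\inr{Bs,d}|\le g(\nu)\|s\|_2 .
\end{equation}
Indeed, the first estimate is \eqref{eq:BM} for the set of $\nu m$-sparse unit vectors, for which $k_*\sim\nu m\log(1/\nu)$. For the second, $\inr{Bs,d}$ is subgaussian with constant $C(M)\|s\|_2/\sqrt m$. Take a union bound over $\D$, over the supports, and over a $1/2$-net of the sphere on each support. We use \eqref{eq:sparse} with $\D=\D^*$, adding the vector $b$ when $B=A^b$.

{\it Step 2. Separating the scales.} Let $J=\lceil\eps^{-2}\rceil$ and $M_1=1$. Given $M_j$, we choose $\nu_j<M_j^{-2}$ small, as specified below, and set $M_{j+1}=\nu_j^{-1/2}$.

For each $t\in T$ there is some $j\le J$ for which the coordinates with $M_j<\sqrt m|t_i|\le M_{j+1}$ have Euclidean norm at most $\eps$. Delete these coordinates. The larger ones are supported on a set $I$ with $|I|\le\nu_jm$; round them to a point $s$ in an $\eps$-net of the unit ball of $\R^I$. It follows that $T$ is within Hausdorff distance $2\eps$ of a set
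\[
T'=\bigcup_a(s_a+T_a),
\]
where $a=(j,I,s)$, $s_a=s$, and $T_a\subset B_2^n\cap(M_j/\sqrt m)B_\infty^n$ is a nonempty finite set of vectors that vanish on $I$.

The number of indices $a$ with a given $j$ is at most $\exp(C\nu_jm\log(C/\eps\nu_j))$. We take $\nu_j$ so small that this number is at most $e^{\eta m}$, with $\eta=\eta(M_j,\eps^4)$ from Theorem \ref{thm:invariance}(2). We also require that $g(\nu_j)\le\eps$, and that $2g(\nu_j)$ is at most the constant provided by Proposition \ref{prop:flat} for $M_j$ and $\eps$.

{\it Step 3. Conclusion.} Define the deterministic numbers
\[
\psi_a=\E\min_{x\in T_a}\big\|\|s_a\|_2e+\Gamma x\big\|_2,\qquad
\psi_a^b=\E\max_{x\in T_a}\big\|\|s_a\|_2e+A^bx\big\|_2,
\]
where $e$ is a unit vector, orthogonal to $b$ in the second expression. By rotation invariance, the choice of $e$ is immaterial.

The vector $z_a=Bs_a$ depends only on the columns in $I$, while $(Bx)_{x\in T_a}$ depends only on the other columns. Apply the conditional version of Theorem \ref{thm:invariance}(2) and Markov's inequality for each $j\le J$. With probability at least $1-C\eps$, the minimum and the maximum of $\|z_a+Bx\|_2$ over $T_a$ are within $\eps$ of their conditional expectations, simultaneously for all $a$.

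By \eqref{eq:sparse}, with probability $1-o(1)$ every $z_a$ satisfies the assumptions of Proposition \ref{prop:flat}. Moreover, for each $b\in\D\cap S^{m-1}$, it is within $3\eps$ of a vector of norm $\|s_a\|_2$ that is orthogonal to $b$. Consequently, for large $m$, each of the following holds with probability at least $1-C\eps$:
\begin{gather*}
\Big|\min_{t\in T'}\|Bt\|_2-\min_a\psi_a\Big|\le C\eps\qquad\text{for }B=A\text{ and for }B=\Gamma,\\
\Big|\max_{t\in T'}\|A^bt\|_2-\max_a\psi_a^b\Big|\le C\eps\qquad\text{for any given }b\in S^{m-1},\\
\max_a\psi_a^{b_0}-C\eps\le\max_{t\in T'}\|At\|_2\le\sup_{b\in S^{m-1}}\max_a\psi_a^b+C\eps .
\end{gather*}
Proposition \ref{prop:flat} is needed only for the statements about $A$.

Passing from $T'$ to $T$ costs at most $2\eps\|B\|$. Since $\E\|B\|^2\le C(M)$, the first two lines imply that
\[
\Big|\E\inf_{t\in T}\|\Gamma t\|_2-\min_a\psi_a\Big|+\sup_{b\in S^{m-1}}\Big|\E\sup_{t\in T}\|A^bt\|_2-\max_a\psi_a^b\Big|\le C(M)\sqrt\eps .
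\]
Combine this with the statements about $A$ and with the choice of $b_0$. As $\eps$ is arbitrary, both assertions of Theorem \ref{thm:main} follow. \qed

\end{document}
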